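# A short proof of the degrees of freedom of full-duplex multiantenna cellular networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jeon, Chae and Lim determined the sum degrees of freedom (DoF) of a cell with a full-duplex multiantenna base station. We give a short, self-contained proof, for both half-duplex and full-duplex users, that needs no asymptotic alignment construction. We group together time slots in which the user-to-user gains are nearly equal. Uplink users then send values of low-degree polynomials, and downlink users remove all their interference by finite differences. One entropy calculation gives the converse for both networks, including feedback. The same argument yields the whole DoF region.

## 1. The theorem

Write $[k]=\{1,\dots,k\}$. Logarithms are natural.

A base station (BS) has $M_1$ transmit antennas and $M_2$ receive antennas. It sends a message $V_i$ to each downlink user $i\in[N_1]$ and receives a message $W_j$ from each uplink user $j\in[N_2]$. All four parameters are positive, and the messages are independent and uniform.

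In each time slot the BS sends $x\in\mathbb R^{M_1}$ and uplink user $j$ sends $u_j\in\mathbb R$. Downlink user $i$ and the BS receive, respectively,

$$
y_i=g_i\cdot x+\sum_j h_{ij}u_j+z_i\in\mathbb R,
\qquad
y_0=\sum_j f_ju_j+z_0\in\mathbb R^{M_2}.
$$

We set $h_{ij}=0$ outside a set $E$ of interfering pairs. There are two networks.

- **Half-duplex (HD) users.** The uplink and downlink users are distinct, and $E=[N_1]\times[N_2]$.
- **Full-duplex (FD) users.** Here $N_1=N_2=N$, uplink user $i$ and downlink user $i$ are the same node, and $E=\{(i,j):i\ne j\}$.

The *state* of a slot consists of the entries of all $f_j$ and $g_i$, and the $h_{ij}$ with $(i,j)\in E$. These gains are i.i.d. across links and time, with a continuous (atomless) law, and are known to all nodes. The noises are independent standard Gaussians. Each transmitter has expected power at most $P$ in every slot. A node may use its own messages and past received signals when encoding, and its own messages when decoding.

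Rates $R_i$ (downlink) and $R'_j$ (uplink) are achievable if the error probability can be made to vanish as the code length $n\to\infty$. A DoF tuple $(d,e)$ is a limit, as $P\to\infty$, of achievable rate tuples $(R,R')$ divided by $\frac12\log P$.

We assume $\mathbb E\log(1+|h|)<\infty$ for a gain $h$. This is implicit in [1], since otherwise a single link has infinite capacity at every $P>0$.

**Theorem 1 (Jeon–Chae–Lim [1, Theorems 1 and 2]).** *With HD users, the maximum sum DoF is*

$$
\min\Big\{M_1+M_2,\ \max(N_1,N_2),\ \max(\alpha_1,\alpha_2)\Big\},\tag{1}
$$

*where*

$$
\alpha_1=M_1+\frac{N_2(N_1-M_1)}{N_1},\qquad
\alpha_2=M_2+\frac{N_1(N_2-M_2)}{N_2}.
$$

*With $N\ge2$ FD users, it is $\min(M_1+M_2,N)$.*

The condition $N\ge2$ is not stated in [1], but it is necessary. A single FD user suffers no interference, and the sum DoF is then $2$.

We prove the following stronger statement, which takes no extra work.

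**Theorem 2.** *In both networks, the DoF region is the set of nonnegative $(d,e)$ with*

$$
\sum_i d_i\le\min(M_1,N_1),\qquad
\sum_j e_j\le\min(M_2,N_2),\qquad
d_i+e_j\le1\quad\text{for }(i,j)\in E.\tag{2}
$$

*Achievability holds with causal knowledge of the states, a peak power constraint, and no feedback. The converse holds even if all states are known in advance.*

## 2. Previous proofs and what is new

**Previous proofs.** The achievability proof in [1] imports a scheme of Jeon and Suh [2], based on the asymptotic alignment of Cadambe and Jafar [3]. Its beamformers are indexed by $k^{N_1N_2}$ monomials in the cross gains, and $k\to\infty$. The converse in [1] treats HD users through a MIMO Z-interference channel. For FD users it uses a two-way channel bound and a three-step reduction to the four-node X network of [4]. Formula (1) then comes from a five-case analysis.

Bai, Diggavi and Sabharwal [5] treated HD users independently, also by asymptotic alignment (see the account in [6]).

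Simpler schemes are known under other hypotheses. Sahai, Diggavi and Sabharwal [7] used ergodic alignment [8] for FD users with $M_1=M_2$ and uniformly distributed phases. Yang, Jeon and Kim [6] used finite blocks and Fourier precoders in a different model, where the cross gains stay constant while the BS switches a reconfigurable antenna. I know of no earlier proof of the full theorem that avoids asymptotic alignment.

**What is new.** The cross gains are independent of the BS gains. Reordering time can therefore hold the cross gains essentially constant while the BS gains stay generic, for *any* continuous fading law. This observation and a direct converse give three simplifications.

1. The monomial construction is replaced by an exact scheme on a fixed block. For the optimal sum DoF, $\max(N_1,N_2)$ slots suffice.
2. One rank lemma handles the uplink, and its transpose handles the downlink.
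3. One calculation replaces the converses for the auxiliary networks.

No earlier DoF result or channel coding theorem is used. Beyond linear algebra and elementary probability, we need only the basic rules for entropy, Fano's inequality, and the fact that Gaussians maximize entropy for a given covariance. The simplification concerns the proof: as in [8], matching states causes long delays.

**Credit for the ingredients.** Matching quantized states comes from [8]. Aligning interference over constant cross links is the principle of blind alignment [9], and Section 3.1 is a real, multiantenna relative of the scheme in [6]. Its finite-difference identity is the duality of Reed–Solomon codes. The assignment in Lemma 3 is McNaughton's wrap-around rule [10], and the outer code is Gilbert's [11]. Averaging pairwise bounds appears in [1, 2], and the side-information argument is of the kind used in [4].

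## 3. Achievability

Fix a rational point of (2), say $d_i=a_i/T$ and $e_j=b_j/T$ with integers $a_i,b_j,T$. Then

$$
a_i,b_j\le T,\qquad \sum_i a_i\le M_1T,\qquad \sum_j b_j\le M_2T,\qquad a_i+b_j\le T\ \text{ for }(i,j)\in E.
$$

### 3.1 An ideal block

An *ideal block* consists of $T$ noiseless slots $\tau\in[T]$. The cross gains $h_{ij}$ are drawn once for the whole block. The gains $f_j(\tau)$ and $g_i(\tau)$ are drawn afresh in each slot.

**Lemma 3.** *Let $0\le b_j\le T$ be integers with $\sum_j b_j\le MT$. Let the vectors $f_j(\tau)\in\mathbb R^M$ have mutually independent atomless entries. Then, almost surely, the linear map*

$$
(p_j)_j\longmapsto\Big(\sum_j f_j(\tau)\,p_j(\tau)\Big)_{\tau\in[T]}
$$

*is injective on tuples of real polynomials with $\deg p_j<b_j$. (If $b_j=0$, then $p_j=0$.)*

*Proof.* The maximal minors of the map are polynomials in the gains. A nonzero polynomial in independent atomless variables is almost surely nonzero, by Fubini's theorem. So it suffices to find one choice of gains that makes the map injective.

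List the pairs (antenna, slot) in the order $(1,1),\dots,(1,T),(2,1),\dots,(M,T)$. Give the first $b_1$ pairs to user 1, the next $b_2$ to user 2, and so on. Set each user's gain to $1$ on its own pairs and to $0$ elsewhere. Since $b_j\le T$, the pairs of user $j$ lie in distinct slots. The output therefore contains the values of $p_j$ at $b_j$ distinct points, and these determine $p_j$. ∎

**Lemma 4.** *For almost every ideal block, there are linear encoders and decoders that simultaneously deliver $a_i$ real symbols to each downlink user $i$ and $b_j$ real symbols from each uplink user $j$.*

*Proof.* Uplink user $j$ takes its symbols as the coefficients of a polynomial $p_j$ of degree less than $b_j$, and sends $u_j(\tau)=p_j(\tau)$. The BS recovers all the $p_j$ by Lemma 3.

Put $w_\tau=(-1)^\tau\binom{T-1}{\tau-1}$. If $r$ is a polynomial of degree at most $T-2$, its $(T-1)$st finite difference vanishes, that is, $\sum_\tau w_\tau r(\tau)=0$. Downlink user $i$ computes

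$$
s_{ik}=\sum_\tau w_\tau\tau^k y_i(\tau),\qquad 0\le k<a_i .
$$

An interfering user $j$ contributes $h_{ij}\sum_\tau w_\tau\tau^kp_j(\tau)$. This is zero, because $k+\deg p_j\le a_i+b_j-2\le T-2$. Hence

$$
s_{ik}=\sum_\tau \tau^k\,g_i(\tau)\cdot\big(w_\tau x(\tau)\big).
$$

The map $(w_\tau x(\tau))_\tau\mapsto(s_{ik})_{i,k}$ is the transpose of the map in Lemma 3, with $(g_i,a_i)$ in place of $(f_j,b_j)$. It is therefore almost surely surjective. Since every $w_\tau\neq0$, the BS can apply a right inverse to make the $s_{ik}$ equal to the downlink symbols. ∎

For definiteness, both inverses are taken to be Moore–Penrose inverses.

### 3.2 Running ideal blocks on the actual channel

Each single slot of an ideal block has the same state distribution as an actual slot. So we can plan many ideal blocks in advance, and carry out each planned slot when a nearby state occurs.

**Constants.** In this subsection we use the maximum norm and its operator norm. Fix $0<\eta<1/6$. Call an ideal block *tame* if the encoders and decoders of Lemma 4 exist and all have norm at most $K$. Call an actual slot *noisy* if some noise coordinate exceeds $K$ in absolute value. Choose $K$, independently of $P$, so that

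$$
\Pr(\text{not tame})<\eta,\qquad \Pr(\text{noisy})<\eta/T .
$$

For large $P$, put

$$
J=M_1+N_2,\qquad \Delta=3K(K+1),\qquad q=\Big\lfloor\frac{\sqrt P}{JK\Delta}\Big\rfloor .
$$

Symbols are taken from $\{\Delta,2\Delta,\dots,q\Delta\}$. In a tame block, each of the $J$ transmit antennas then has amplitude at most $\sqrt P/J$. In other blocks all nodes stay silent. Thus the peak power is at most $P$.

**Matching.** Draw $m$ independent ideal blocks, called the *plan*, and give it to all nodes. Partition the state space into cubes of side $P^{-1/2}$, and use the channel $n=mT$ times. In each actual slot, the nodes carry out the first unused planned slot whose state lies in the same cube as the current state. If there is none, they stay silent.

Let $A_Q$ and $B_Q$ count the planned and the actual states in a cube $Q$. As $m\to\infty$ with $P$ fixed, both $A_Q/n$ and $B_Q/n$ tend almost surely to $\Pr(Q)$. The fraction of planned slots carried out is $\sum_Q\min(A_Q,B_Q)/n$, which tends to $1$ by Fatou's lemma.

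Call a block *spoiled* if it is not tame, if one of its slots is never carried out, or if one of its slots is carried out in a noisy slot. By the preceding paragraph and the law of large numbers, with probability tending to $1$ each cause spoils at most $\eta m$ blocks. By averaging, we can fix a deterministic plan for each $m$ so that

$$
\Pr(\text{more than }3\eta m\text{ blocks are spoiled})\to0 .
$$

**Decoding.** In an unspoiled block, each received value differs from its ideal value by at most

$$
J\cdot P^{-1/2}\cdot\frac{\sqrt P}{J}+K=K+1 .
$$

Each decoded symbol is therefore off by at most $K(K+1)<\Delta/2$, and rounding recovers it exactly.

To correct the spoiled blocks, take a maximal subset of $[q]^m$ with pairwise Hamming distances greater than $6\eta m$. This code corrects $3\eta m$ errors. The balls of radius $6\eta m$ around its words cover $[q]^m$, and each ball has at most $2^mq^{6\eta m}$ elements. So the code has at least $2^{-m}q^{(1-6\eta)m}$ words.

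Use this code across the $m$ blocks, separately for each symbol position. Each position then reliably carries the rate

$$
\frac{(1-6\eta)\log q-\log2}{T}=\frac{1-6\eta}{T}\cdot\frac12\log P-O(1).
$$

Hence $(1-6\eta)(d,e)$ is achievable.

Such points are dense in (2). The DoF region is closed, since one can switch to better and better approximating schemes as $P$ grows. So all of (2) is achievable. ∎

## 4. Converse

Let $S$ be the entire state sequence, which we give to all nodes. Let $Y(t)$ be the vector of all outputs at time $t$, and write $Y^t=(Y(1),\dots,Y(t))$. Put $V=(V_i)_i$, $W=(W_j)_j$ and $L=\frac12\log(1+P)$. Norms are now Euclidean. Terms $O(1)$ do not depend on $P$, $n$ or the code.

Write $\hbar$ for differential entropy minus $\frac12\log(2\pi \mathrm e)$ per coordinate, so that standard Gaussian noise has $\hbar=0$. The inputs at time $t$ are functions of $(V,W,S,Y^{t-1})$. The chain rule therefore gives

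$$
\hbar(Y^n\mid V,W,S)=0,\qquad
\hbar(y_0^n\mid V,W,S)\ge\sum_t\hbar\big(y_0(t)\mid Y^{t-1},V,W,S\big)=0 .\tag{3}
$$

We need one standard estimate. Let $A$ be a fixed matrix, let $v$ be a random vector with $\mathbb E\|v\|^2=p$, and let $z$ be standard Gaussian and independent of $v$. Then

$$
\hbar(Av+z)\le\frac{\operatorname{rank}A}{2}\log\big(1+\|A\|^2p\big)
\le \operatorname{rank}A\cdot\Big(L+\tfrac12\log(1+\|A\|^2)+\frac p{2P}\Big).\tag{4}
$$

The first inequality is the Gaussian entropy bound: the covariance of $Av$ has at most $\operatorname{rank}A$ nonzero eigenvalues, each at most $\|A\|^2p$. The second follows from $1+\|A\|^2p\le(1+P)(1+\|A\|^2)(1+p/P)$.

We apply (4) conditionally on $S$, with $A$ a matrix of gains and $v$ a vector of inputs. The last two terms in (4) then average to $O(1)$, by the moment assumption and the power constraint.

**The antenna bounds.** Let $G$ be the matrix with rows $g_i$. Given $(Y^{t-1},W,S)$, all uplink inputs at time $t$ are known. Subtracting their contributions from $Y(t)$ leaves $(Gx,0)$ plus noise. By Fano's inequality, (3) and (4),

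$$
n\sum_iR_i-o(n)\le I(V;Y^n\mid W,S)=\sum_t\hbar\big(Y(t)\mid Y^{t-1},W,S\big)\le n\big(\min(M_1,N_1)L+O(1)\big).
$$

Similarly,

$$
n\sum_jR'_j-o(n)\le I(W;y_0^n\mid V,S)\le\sum_t\hbar\big(y_0(t)\mid S\big)\le n\big(\min(M_2,N_2)L+O(1)\big).
$$

These give the first two bounds in (2).

**The pair bounds.** Fix $(i,j)\in E$. Let $\Omega$ consist of $S$ and all messages other than $V_i$ and $W_j$. For FD users, $\Omega$ contains user $i$'s own message $W_i$, because $i\ne j$. Let $\tilde Y$ denote all outputs other than $y_i$. By Fano's inequality and (3),

$$
\begin{aligned}
n(R_i+R'_j)-o(n)
&\le I(V_i;y_i^n\mid\Omega)+I(W_j;Y^n\mid V_i,\Omega)\\
&=\hbar(y_i^n\mid\Omega)-\hbar(y_i^n\mid V_i,\Omega)+\hbar(Y^n\mid V_i,\Omega)\\
&=\hbar(y_i^n\mid\Omega)+\hbar(\tilde Y^n\mid y_i^n,V_i,\Omega)\\
&\le\sum_t\Big[\hbar\big(y_i(t)\mid S\big)+\hbar\big(\tilde Y(t)\mid y_i(t),Y^{t-1},V_i,\Omega\big)\Big].
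\end{aligned}
$$

The first term in the bracket is at most $L+O(1)$ by (4).

In the second term, the conditioning determines every input at time $t$ except $u_j$. Subtracting the known contributions bounds this term by

$$
\hbar\big(c\,u_j+\tilde z\ \big|\ h_{ij}u_j+z_i,\ S\big),
$$

where $c$ is the vector of gains from user $j$ to $\tilde Y$, and $\tilde z$ is the noise in $\tilde Y$. Fix $\varepsilon>0$ and condition on the value of $S$.

- If $|h_{ij}|\ge\varepsilon$, subtract $c\,(h_{ij}u_j+z_i)/h_{ij}$. What remains is $\tilde z-cz_i/h_{ij}$, for which $\hbar\le\frac12\log(1+\|c\|^2/\varepsilon^2)$. This bound has a finite mean that does not depend on $P$.
- If $|h_{ij}|<\varepsilon$, drop the conditioning on $h_{ij}u_j+z_i$ and apply (4) with $A=c$, which has rank at most one.

Averaging over $S$ and letting $n\to\infty$ gives

$$
R_i+R'_j\le\big(1+\Pr(|h_{ij}|<\varepsilon)\big)L+O_\varepsilon(1).
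$$

Divide by $L$, let $P\to\infty$, and then let $\varepsilon\to0$. Since $h_{ij}$ has no atom at $0$, we obtain $d_i+e_j\le1$. This completes the proof of Theorem 2. ∎

## 5. Proof of Theorem 1

Put $D=\sum_id_i$ and $U=\sum_je_j$.

**HD users.** Both (1) and (2) are symmetric under exchanging uplink and downlink, so assume $N_1\ge N_2$. With $\theta=1-M_1/N_1-M_2/N_2$, we have

$$
\alpha_1=M_1+M_2+N_2\theta,\qquad \alpha_2=M_1+M_2+N_1\theta .
$$

If $\theta\ge0$, both are at least $M_1+M_2$. If $\theta<0$, then $\alpha_1\ge\alpha_2$. In either case (1) equals $\min\{M_1+M_2,\,N_1,\,\alpha_1\}$.

Averaging the pair bounds gives $D/N_1+U/N_2\le1$, and hence

$$
D+U\le N_2+\Big(1-\frac{N_2}{N_1}\Big)D .
$$

The right side is at most $N_1$ because $D\le N_1$, and at most $\alpha_1$ because $D\le M_1$. Also $D+U\le M_1+M_2$.

To attain the bound, take

$$
D=\min(M_1,N_1),\qquad U=\min\big\{M_2,\ N_2(1-D/N_1)\big\}.
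$$

Then $D+U$ equals $N_1$ if $M_1\ge N_1$, and $\min(M_1+M_2,\alpha_1)$ otherwise. These totals come from a point of (2) with denominator $T=N_1$. Indeed, set every $a_i=D$, and choose integers $0\le b_j\le N_1-D$ with sum $N_1U$. This is possible because $N_1U$ is an integer no larger than $N_2(N_1-D)$. This proves (1).

**FD users.** For $N\ge2$, summing $d_i+e_{i+1}\le1$ cyclically gives $D+U\le N$. Also $D+U\le M_1+M_2$. The region contains the HD region with $N_1=N_2=N$, whose maximum sum is $\min(M_1+M_2,N)$ by (1). ∎

For $N=1$, the region (2) is the unit square, which gives the value $2$ noted in Section 1.
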